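\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\nb}{\bar n}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\rep}[1]{\mathbf{#1}}
\title{Unitary supermultiplets for F-theory in signature $(9,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the small unitary multiplets of $N=1$ supersymmetry in
signature $(9,3)$, with supercharges closing on the momentum and a $3$-form.
Up to a shift of one helicity, exactly one multiplet has nonzero momentum and
fewer than $512$ states. It is the multiplet of type IIB supergravity. Its
momentum is null, its $3$-form selects a timelike $2$-plane, and rotations of
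this plane act as the $U(1)$ of type IIB. The $96$-state multiplet proposed
by Kriz is shown to be the only one with a graviton and fewer than $256$
states, and to contain no $3$-form potential. Both results follow from a
classification of the positive $q$-form charges of rank at most $16$ in
signature $(8+q,q)$, for any number $q$ of times.
\end{abstract}

\section{Introduction}

Our aim is to decide which massless spectrum a physical $12$-dimensional
F-theory can have. F-theory was introduced by Vafa \cite{Vafa} as a geometric
account of the duality of type IIB strings, and the signature $(9,3)$ appears
as a possibility in Hull's work on timelike dualities \cite{Hull}. The
classical obstacle is Nahm's theorem \cite{Nahm}, which rules out
supergravity multiplets above $11$ dimensions when there is one time. Whether
type IIB theory has a $12$-dimensional origin remains a puzzle (see the
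review \cite{Rev}).

Kriz \cite{Kriz} proposed to avoid the obstacle in signature $(9,3)$ by means
of a particle with three orthogonal null momenta. By counting supercharges he
arrived at a multiplet of $Spin(6)$ with $96$ states, and conjectured that it
describes F-theory at low energy. The kinematics is postulated there, and no
unitary representation is constructed. Also, type IIB supergravity has $256$
states, which the proposed multiplet does not display.

A good deal is known about the relevant algebras. Those whose supercharges
close on polyvectors were classified in \cite{ACDV}. Bars \cite{Bars} and
Rudychev, Sezgin and Sundell \cite{RSS} studied the algebra of signature
$(11,3)$, and exhibited special values of its $3$-form charge at which it
reduces to the heterotic, IIA or IIB algebra. The IIB charge which we meet
below is among their examples, and the reduction to $(9,3)$ is noted in
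\cite{RSS}. Products of null vectors underlie the Yang-Mills systems of
\cite{Sez,Nish}. For \emph{two} times there are classification results.
Following \cite{MMM}, Ueno \cite{Ueno} found all BPS values of the $2$-form
charge in signature $(10,2)$ from the list of adjoint orbits of $so(10,2)$.
That method does not carry over to three times, where a group of dimension
$91$ acts on a space of $3$-forms of dimension $364$.

Are the known examples, then, the only small multiplets? And does signature
$(9,3)$ single out type IIB? We answer both questions affirmatively. First,
for every $q$, a $q$-form charge in signature $(8+q,q)$ which is compatible
with unitarity and breaks at most $16$ supersymmetries is a sum of at most
two totally null decomposable forms (Theorem \ref{tcone}). No symmetry or
ansatz is imposed on the charge. For $q=2$ this gives the two half-BPS types
of \cite{Ueno}. For $q\geq3$ it is, to our knowledge, new.

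Second, we apply this to the $64$ real supercharges of signature $(9,3)$,
with the algebra
\begin{equation}\label{ealg}
\{Q,Q\}=0,\qquad
\{Q,\bar Q\}\ \propto\ i\,\Gamma^MP_M+\tfrac16\,\Gamma^{MNR}Z_{MNR}.
\end{equation}
Unitarity requires the term $Z$. We prove that a multiplet with $P\neq0$ and
fewer than $512$ states at each value of the charges must have
\begin{equation}\label{eorb}
P^2=0,\qquad Z=P\wedge t_1\wedge t_2,
\end{equation}
where $t_1,t_2$ are orthonormal timelike vectors orthogonal to $P$. Such
multiplets exist, and their states are those of type IIB supergravity
(Theorem \ref{tmain}). Thus masslessness, chirality and a fiber plane of
signature $(0,2)$ all follow from \eqref{ealg}. The same theorem realizes the
multiplet of \cite{Kriz} at $P=0$, and derives its three null momenta from
unitarity. These are results on one-particle states. We do not construct an
interacting $12$-dimensional theory.

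The plan is as follows. Section \ref{sunit} recalls unitary representations
and explains why $q$ times require a $q$-form. Section \ref{snull} describes
the charges made of null planes, and section \ref{sclass} proves that there
are no others of small rank. Section \ref{sF} treats signature $(9,3)$ and
compares the outcome with the fields of F-theory. Section \ref{send} comments
on the hypotheses.

\section{Signatures and unitarity}
\label{sunit}

We write $\R^{p,q}$ for a space with $p$ space and $q$ time directions, and
use the Clifford relation $uv+vu=2\langle u,v\rangle$, with spacelike vectors
of positive square. Spin groups are taken connected. The Clifford algebra is
identified as a vector space with the exterior algebra. The \emph{degree} of
an element is the highest degree of its components, and $x^r$ denotes the
reversal of $x$.

Let us recall the little group method. Consider a superalgebra
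$so(p,q)\oplus T\oplus S$, where the odd part $S$ is a real sum of spinor
modules, $[S,S]\subset T$, and $T$ commutes with $T\oplus S$. A
\emph{charge} $\lambda\in T^*$ determines a symmetric form $H_\lambda$ on
$S$ by
$$\{Q(s),Q(s')\}=2H_\lambda(s,s').$$
We call $\lambda$ \emph{positive} if $H_\lambda\geq0$, and its \emph{rank} is
the rank $r$ of $H_\lambda$. Let $L\subset Spin(p,q)$ be its stabilizer.

Carmeli, Cassinelli, Toigo and Varadarajan \cite{CCTV} prove the following
for super semidirect products with locally closed orbits, a condition which
holds here because the action is algebraic. An irreducible unitary
representation is given by an orbit of positive charges together with an
irreducible graded unitary module $\F$ of the little supergroup. The module
$\F$ is a multiple of the irreducible graded Clifford module $\Delta$ of
$S/\ker H_\lambda$, so
\begin{equation}\label{edim}
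\dim\F\geq\dim\Delta=2^{\lceil r/2\rceil}.
\end{equation}
If $L$ is connected and its projective action on $\Delta$ is a true
representation, the possible modules are exactly $\F=\Delta\otimes R$, with
$R$ an irreducible unitary representation of $L$. We call $\F$ the
\emph{multiplet}, and $\dim\F$ its number of states. We identify multiplets
which differ only by reversal of the grading.

The first observation is an elementary form of Nahm's bound for several
times. (Positivity obstructions of this general kind are studied in
\cite{NS}.)

\begin{proposition}\label{pnahm}
Let $p\geq q+3$, and let $T$ be a sum of modules $\Lambda^k\R^{p,q}$ with
$k\leq q$. If $H_\lambda\geq0$ and $H_\lambda\neq0$, then $\lambda$ has a
nonzero component of degree $q$, and its rank is at least the smallest real
dimension of a spinor module of $Spin(p-q)$.
\end{proposition}

\begin{proof}
Write $\R^{p,q}=W\oplus\bar W\oplus X$, with $W,\bar W$ dual null $q$-planes
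and $X$ their orthogonal complement. Consider the boost with weights
$1,-1,0$ on these summands. The top weight space $S^W\subset S$ has weight
$q/2$, and is a sum of spinor modules of $Spin(X)$. The translates of $S^W$
span $S$, since their span is invariant and meets every irreducible summand.
As $H_\lambda$ is semidefinite, we may therefore assume that it is nonzero on
$S^W$.

Now $[S^W,S^W]$ has weight $q$. This weight does not occur in $\Lambda^k$ for
$k<q$, which gives the first claim. In $\Lambda^q$ it occurs only on
$\Lambda^qW$, which $Spin(X)$ fixes. Hence $H_\lambda|S^W$ is
$Spin(X)$-invariant, and its kernel is a proper submodule.
\end{proof}

So for $p-q\geq10$ such multiplets have at least $2^{16}$ states. In
signature $(9,3)$, supercharges which close on the momentum alone vanish in
every unitary representation, and the lowest degree which helps is $3$.

We shall work with $V_q=\R^{8+q,q}$. Its Clifford algebra is the full matrix
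algebra of a real module $\bS$. The volume element $\Omega$ has square $1$,
and splits $\bS$ into two half-spin modules of dimension $2^{q+3}$. Let $S$
be either of them. Choose a Euclidean product $(\,,)$ on $\bS$ for which the
spacelike basis vectors are symmetric and the timelike ones are skew. Let
$\tau$ be the product of the timelike basis vectors, and put
$\beta(s,s')=(s,\tau^{-1}s')$. Then
\begin{equation}\label{ebeta}
\beta(vs,s')=(-1)^q\beta(s,vs')\qquad(v\in V_q).
\end{equation}
This property makes $\beta$ invariant and determines it up to a scalar. In
sections \ref{snull} and \ref{sclass} we allow any nonzero multiple of
$\beta$. For $\Phi\in\Lambda^qV_q$, put
$$H_\Phi(s,s')=\beta(s,\Phi s')\qquad(s,s'\in S).$$
Transposing $\beta$ and taking the $\beta$-adjoint of $\Phi$ each give the
sign $(-1)^{q(q+1)/2}$. So $H_\Phi$ is symmetric, and we obtain a
superalgebra whose charges are the $q$-forms. Within the half-spin module
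containing it, $\Phi S$ is the annihilator of $\ker H_\Phi$. Consequently the
rank of $\Phi$ is $\dim\Phi S$, and
\begin{equation}\label{eim}
(\Phi_1+\Phi_2)S=\Phi_1S+\Phi_2S\qquad\text{for positive }\Phi_1,\Phi_2.
\end{equation}

We shall often use the following fact.
\begin{equation}\label{efaith}
\parbox{0.85\textwidth}{If $x\in Cl(V_q)$ has degree at most $q+4$ and
$xS=0$, then $x\in\Lambda^{q+4}V_q$. If also $t\wedge x=0$ for a non-null
vector $t$, then $x=0$.}
\end{equation}
Indeed, $xS=0$ means $x=\pm x\Omega$. Multiplication by $\Omega$ takes degree
$k$ to degree $2q+8-k$. In an orthogonal basis containing $t$, it takes the
monomials with the factor $t$ to those without it.

\section{On charges made of null planes}
\label{snull}

Let us first set up an induction on the number of times. Split $V_q$
orthogonally into $V'\cong V_{q-1}$ and a plane spanned by null vectors
$n,\nb$ with $n\nb+\nb n=1$. A $q$-form can be written uniquely as
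\begin{equation}\label{esplit}
\Phi=nA+n\nb M+\nb nM'+\nb C.
\end{equation}
Here $A,C\in\Lambda^{q-1}V'$, while $M=B+D$ and $M'=B-D$ with
$B\in\Lambda^qV'$, $D\in\Lambda^{q-2}V'$. In particular $M'=\pm M^r$, with a
sign depending only on $q$.

The kernel of $\nb$ on $\bS$ is the spinor module of $V'$, and
$\beta'(a,a')=\beta(a,na')$ is a nonzero form on it which satisfies
\eqref{ebeta} with $q-1$ in place of $q$. Let $S',S''$ be its two halves,
with $S'\subset S$. Every $s\in S$ is uniquely $s=a+(-1)^qnb$ with $a\in S'$,
$b\in S''$. Multiplying out, we get
\begin{align}
\Phi s&=(M'a-Cb)+n(Aa+Mb),\label{eop}\\
H_\Phi(s,s)&=\beta'(a,Aa)+2\beta'(a,Mb)-\beta'(b,Cb).\label{eform}
\end{align}

Call the product $w_1\cdots w_l$ of a basis of a totally null subspace a
\emph{null blade}. For a null blade $\Phi$ of degree $q$ we can choose the
splitting so that $\Phi=nA$, with $A$ a null blade. By \eqref{eform} and
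induction down to $q=0$, the form $H_\Phi$ is semidefinite of rank $8$. Its
sign is unchanged under conjugation by the spin group. So if two conjugate
null blades have a nonzero positive sum, then both are positive.

Now let $\Phi=\Phi_1+\Phi_2$ be a sum of positive null blades with distinct
$q$-planes $W_1,W_2$. Put $N=W_1\cap W_2$, and call $j=q-\dim N$ the
\emph{type}. The $W_i$ are maximal null subspaces, so $W_1/N$ and $W_2/N$ are
paired perfectly. Hence there is an orthogonal decomposition
\begin{equation}\label{edec}
V_q=(N\oplus\bar N)\oplus U\oplus X,\qquad U\cong\R^{j,j},\quad X\cong\R^8,
\end{equation}
with $\bar N$ null and dual to $N$, in which
\begin{equation}\label{enf}
\Phi=\nu(\be+\bff),\qquad\be=e_1\cdots e_j,\quad\bff=c\,f_1\cdots f_j.
\end{equation}
Here $c\neq0$, the factor $\nu$ is a blade of $N$ (a scalar if $N=0$), and
$e_i,f_i$ are bases of two null $j$-planes in $U$ with
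$e_if_l+f_le_i=\delta_{il}$. A spinor in $\Phi_1S\cap\Phi_2S$ is killed by
the invertible vector $e_1+f_1$. By \eqref{eim}, therefore, $\Phi$ has rank
$16$.

For $j=1$, the vector $t=\be+\bff$ is non-null. It is timelike, for otherwise
a rotation in the plane of $t$ and a vector of $X$ would take $\Phi$ to
$-\Phi$.

For $j=2$, let $\gamma$ be a volume element of $U$, and put
$\epsilon_\pm=(1\pm\gamma)/2$. These are the units of two ideals $M_2(\R)$ in
the even Clifford algebra of $U$. Their traceless parts give
$\Lambda^2U=\Lambda_+\oplus\Lambda_-$, and the null $2$-blades of $U$ are the
nonzero nilpotents of $\Lambda_+$ and of $\Lambda_-$. Since $\be\bff\neq0$,
we may choose $\gamma$ so that $\be,\bff\in\Lambda_+\cong sl_2(\R)$. Their
sum $\omega$ is elliptic or hyperbolic. A hyperbolic element is conjugate to
its negative, so $\omega$ is elliptic. Any elliptic $\omega$ extends to an
anticommuting basis $\omega,\omega_1,\omega_2$ of $\Lambda_+$ with
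\begin{equation}\label{esl2}
-\omega^2=\omega_1^2=\omega_2^2=\kappa\epsilon_+,\qquad\kappa>0.
\end{equation}
It is then the sum of the two null blades $(\omega\pm\omega_1)/2$, which are
conjugate under the group $\exp(\R\omega)$.

It remains to find the Clifford modules. The space $S/\ker H_\Phi$ is dual to
$\Phi_1S\oplus\Phi_2S$, and each summand is a half-spin module of $Spin(X)$.
The volume element of $N\oplus\bar N$ has the same sign on the two summands,
while the signs of the volume element of $U$ differ by $(-1)^j$. So the
chiralities agree exactly when $j$ is even. For $j=1$ the stabilizer contains
$Spin(9)$. The standard light cone decompositions now give
\begin{equation}\label{etable}
\begin{array}{llll}
\text{charge}&S/\ker H_\Phi&\Delta&\text{content}\\ \hline
\text{null blade}&\rep8_s&\rep8_v+\rep8_c&\text{Yang-Mills}\\
j=1&\rep{16}&\rep{44}+\rep{84}+\rep{128}&11\text{-dimensional}\\
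j\text{ even}&\rep8_s+\rep8_s&(\rep8_v+\rep8_c)\otimes(\rep8_v+\rep8_c)&\text{IIB}\\
j\geq3\text{ odd}&\rep8_s+\rep8_c&(\rep8_v+\rep8_c)\otimes(\rep8_v+\rep8_s)&\text{IIA.}
\end{array}
\end{equation}

\section{The classification of charges of small rank}
\label{sclass}

We now show that the list \eqref{etable} is complete.

\begin{theorem}\label{tcone}
Let $q\geq1$, and let $\Phi\in\Lambda^qV_q$ be nonzero, positive and of rank
at most $16$. Then $\Phi$ is a null blade, of rank $8$, or a sum of two
positive null blades with distinct planes, of rank $16$.
\end{theorem}

\begin{proof}
We use induction on $q$, for both choices of $S$ and both signs of $\beta$.
Let $q=1$. A spacelike vector is conjugate to its negative and cannot be
positive. A null vector is a null blade. A timelike vector is a sum of two
conjugate null vectors.

Let $q\geq2$, and write $\Phi$ as in \eqref{esplit}. By \eqref{eform}, $A$ is
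positive of rank at most $16$, and $\beta'(a,Mb)=0$ whenever $Aa=0$. The
latter says that
\begin{equation}\label{erange}
MS''\subset AS'.
\end{equation}
For $V'$, the critical degree in \eqref{efaith} is $q+3$. Since $M$ has
degree at most $q$, we conclude that
\begin{equation}\label{eann}
xA=0\ \Longrightarrow\ xM=0\qquad(x\in Cl(V'),\ \deg x\leq2).
\end{equation}
If $A=0$, then $M=0$ and $\Phi=\nb C$, and we apply the induction hypothesis
to $C$, $S''$ and $-\beta'$. Otherwise $A$ has rank $8k$ with $k=1$ or $2$.
We claim that there are positive null blades $A_i$ and vectors $v_i\in V'$
such that
\begin{equation}\label{eclaim}
A=\sum_{i=1}^kA_i,\qquad M=\sum_{i=1}^kA_iv_i.
\end{equation}

\emph{The claim implies the theorem.} Consider the null rotations
$g_i=1+(-1)^q\nb v_i$, and put $\Phi_i=g_i\,nA_i\,g_i^{-1}$. This is a
positive null blade whose first two coefficients in \eqref{esplit} are $A_i$
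and $A_iv_i$. Therefore $\Phi-\sum\Phi_i=\nb C_0$ for some
$C_0\in\Lambda^{q-1}V'$.

If $k=1$, then $g_1^{-1}\Phi g_1=nA+\nb C_0$. By \eqref{eform}, $C_0$ is
positive for $-\beta'$ and has rank at most $8$. By induction, $\nb C_0$ is
zero or a positive null blade. It is not proportional to $\Phi_1$ unless it
is zero, since $A\neq0$.

If $k=2$, the map $s\mapsto Aa+Mb$ already has rank $16$. By \eqref{eop} it
has the same kernel as $\Phi$, so
\begin{equation}\label{eschur}
Aa+Mb=0\ \Longrightarrow\ Cb=M'a.
\end{equation}
By \eqref{erange} there is such an $a$ for every $b$. Thus $A$ and $M$
determine the action of $C$ on $S''$, and hence $C$ itself, by
\eqref{efaith}. The same applies to $\Phi_1+\Phi_2$, so $C_0=0$. The two
planes are distinct because the rank is $16$.

\emph{A constraint for $k=2$.} Suppose that $M=A(v+K)$, with $v\in V'$ and
$K\in Cl(V')$ odd. Taking $a=-(v+K)b$ in \eqref{eschur}, we see that
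$$C\pm(v+K^r)A(v+K)$$
kills $S''$. The element $AK=M-Av$ and its reversal have degree at most $q$.
So all the terms here except $K^rAK$ have degree at most $q+1$. By
\eqref{efaith},
\begin{equation}\label{etop}
\parbox{0.85\textwidth}{if $K^rAK$ has degree at most $q+3$, and its
component of degree $q+3$ has a non-null vector as an exterior factor, then
that component is zero.}
\end{equation}

\emph{Proof of the claim.} For $k=2$, use \eqref{edec} and \eqref{enf} for
$V'$ and $A$, so that $\dim N=q-1-j$. For $k=1$, put $A=\nu$, $U=0$ and
$j=0$. By \eqref{eann}, $wM=0$ for all $w\in N$. Expand $M$ in ordered
monomials with the basis vectors of $N$ on the left. Each of these vectors
must then occur in every monomial. Hence
$$M=\nu y,\qquad y\in Cl(\bar N\oplus U\oplus X),\qquad\deg y\leq j+1,$$
and $y$ has the parity of $j+1$. Left multiplication by $\nu$ is injective on
this subalgebra. If $j=0$, then $y$ is a vector, and the claim follows.

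\emph{Type $j=1$.} Rescale $\nu$ so that $A=\nu t$ with $t^2=-1$. Let $X_9$
be the orthogonal complement of $t$ in $U\oplus X$. We can write
$y=tv+\sigma$ with $v\in V'$ and $\sigma\in\Lambda^2(\bar N\oplus X_9)$. Take
$K=-t\sigma$. Then $K^rAK=\sigma t\nu\sigma$, whose component of degree $q+3$
is $\pm t\wedge\nu\wedge\sigma\wedge\sigma$. By \eqref{etop},
$\sigma\wedge\sigma=0$, so $\sigma$ is decomposable.

Next, $\nu\sigma=M-Av$ has components only in degrees $q$ and $q-2$. Its
component of degree $q-4$ is the contraction of $\nu$ with the
$\Lambda^2\bar N$-part of $\sigma$, so that part vanishes. If $\sigma\neq0$,
its plane therefore meets $X_9$. In any case we have $\sigma=xu$, with
$x\in X_9$ a unit vector and $u\perp x$. The conjugate null blades
$A_\pm=\nu(t\pm x)/2$ and the vectors $v_\pm=v\pm u$ satisfy \eqref{eclaim}.

In the remaining cases, put $Y=\bar N\oplus X$ and write $y=\sum_Iy_IY_I$,
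where $Y_I$ runs over the monomials in an orthogonal basis of $Y$. Then
$y_I\in Cl(U)$ has degree at most $j+1-|I|$, and the parity of that number.

\emph{Type $j=2$.} Here $A=\nu\omega$. The space $\Lambda_-$ commutes with
$\nu$ and kills $\omega$. By \eqref{eann} it kills each $y_I$, and so
$\gamma y_I=y_I$. Multiplication by $\gamma$ exchanges the degrees $l$ and
$4-l$. Hence $y_I=0$ for $|I|\geq2$, and $y_I\in\Lambda_+$ for $|I|=1$. Also
$y_\emptyset\in\epsilon_+Cl^{odd}(U)=\omega U$, where equality holds because
both spaces have dimension $4$. With the basis \eqref{esl2}, this means that
$$y=\omega v+\omega_1u_1+\omega_2u_2,\qquad v\in V',\quad u_1,u_2\in Y.$$
Put $\omega^{-1}=-\omega/\kappa$, and take
$K=\omega^{-1}(\omega_1u_1+\omega_2u_2)$. Then
$$K^rAK=\sum_{i,l=1}^2\omega_i\omega^{-1}\omega_l\;u_i\nu u_l.$$
We have $\omega_i\omega^{-1}\omega_i=\omega$, while
$\omega_1\omega^{-1}\omega_2=-\omega_2\omega^{-1}\omega_1$ is a nonzero
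multiple of $1+\gamma$. The component of degree $q+3$ is thus a nonzero
multiple of $\gamma\wedge\nu\wedge u_1\wedge u_2$. By \eqref{etop}, $u_1$ and
$u_2$ are linearly dependent. Rotating the pair $\omega_1,\omega_2$, we may
assume $u_2=0$. Then $A_\pm=\nu(\omega\pm\omega_1)/2$ and $v_\pm=v\pm u_1$
satisfy \eqref{eclaim}.

\emph{Type $j\geq3$.} The bivectors $e_if_l$ with $i\neq l$ kill $A$, and
hence each $y_I$. Regard $Cl(U)$ as the matrix algebra of the Fock space with
creation operators $e_i$. The common kernel of these bivectors is spanned by
the full and the empty state, that is, by the images of $\be$ and $\bff$. So
$y_I$ is a linear combination of the elements $\be f_{I'}$ and $\bff e_{I'}$,
where $I'\subset\{1,\dots,j\}$.

Give $e_i$ weight $1$ and $f_i$ weight $-1$. The bound on the degree of $y_I$
holds for each weight component separately. For $l<j$, the component of
weight $j-l$ is a combination of the $\be f_{I'}$ with $|I'|=l$. If nonzero,
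it has degree exactly $j+l$. The degree bound and parity then force
$|I|+l=1$. Negative weights are treated in the same way. So the components of
nonzero weight contribute $\be v_1+\bff v_2$ to $y$, with $v_1,v_2\in V'$.

The component of $y_I$ of weight zero has the form
$$c_+\prod_i(1+h_i)+c_-\prod_i(1-h_i),\qquad h_i=e_if_i-f_ie_i\in\Lambda^2U.$$
Its part of degree $2l$ carries the coefficient $c_++(-1)^lc_-$. If $j\geq4$,
both $2j$ and $2j-2$ exceed $j+1$, so $c_\pm=0$. If $j=3$, degree $6$ gives
$c_+=c_-$, and degree $4$ shows that these vanish unless $I=\emptyset$. In
that case the component of $M$ of degree $q-4$ is $2c_+\nu$, and again
$c_\pm=0$. Hence $M=\nu\be v_1+\nu\bff v_2$, which is \eqref{eclaim}.
\end{proof}

In particular, a nonzero $3$-form charge in signature $(11,3)$ which
preserves at least $3/4$ of the supersymmetries preserves exactly $7/8$ or
$3/4$ of them. Three is the smallest number of times for which all four rows
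of \eqref{etable} occur.

\section{F-theory and the type IIB multiplet}
\label{sF}

Let us turn to $V=\R^{9,3}$ and $G=Spin(V)$. Write $V_3=V\oplus\Pi$, where
$\Pi$ is an auxiliary spacelike plane with orthonormal basis $z_1,z_2$. The
element $J=z_1z_2$ has square $-1$ and commutes with $G$. It makes the
$64$-dimensional space $S$ into a complex half-spin module of $G$, which is
the space of supercharges of \cite{Kriz}.

The symmetric forms on $S$ consist of the $3$-forms and the self-dual
$7$-forms of $V_3$ (see \cite{Bars,RSS}). The latter restrict to
$\Lambda^5V\oplus\Lambda^6V$. The charges of degree at most $3$ in signature
$(9,3)$ are therefore exactly
\begin{equation}\label{e364}
\Lambda^3V_3=\Lambda^3V\oplus(\Lambda^2V\otimes\Pi)\oplus(V\wedge J).
\end{equation}
The condition $\{Q,Q\}=0$ on the complex supercharges says that $H_\Phi$ is
$J$-invariant. Conjugation by $J$ is $-1$ on $\Pi$, so this removes the
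middle summand. The precise meaning of \eqref{ealg} is thus
$$\{Q(s),Q(s')\}=2H_\Phi(s,s'),\qquad\Phi=Z+P\wedge J,\qquad
Z\in\Lambda^3V,\quad P\in V.$$
The Lorentz group of this algebra is $G$. The $14$-dimensional space serves
only for computation.

\begin{theorem}\label{tmain}
Consider the multiplets of \eqref{ealg} with $(P,Z)\neq0$.

\noindent
(a) Those with $P\neq0$ and fewer than $512$ states lie over a single
$G$-orbit, which consists of the positive charges of the form \eqref{eorb}.
The little group is $(Spin(8)\cdot Spin(2))\ltimes\R^{10}$, where $Spin(2)$
rotates the plane $E$ of $t_1,t_2$. These multiplets are exactly
$\F_{IIB}\otimes\chi_h$ with $h\in\Z$, where
\begin{equation}\label{eIIB}
\F_{IIB}=(\rep{35}_v+\rep{35}_c)_0+(\rep{56}_s)_{\pm1/2}+\rep{28}_{\pm1}
+(\rep8_s)_{\pm3/2}+\rep1_{\pm2}.
\end{equation}
Numerical subscripts denote helicity in $E$, both signs occur, and $\chi_h$
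is the character of helicity $h$.

\noindent
(b) Those with fewer than $256$ states have $P=0$, and
$Z=p_1\wedge p_2\wedge p_3$ with $\langle p_i,p_l\rangle=0$ for all $i,l$.
They lie over a single orbit, and are exactly
\begin{equation}\label{esmall}
(\rep1+\rep4+\rep6+\bar{\rep4}+\rep1)\otimes R,
\end{equation}
where $R$ is an irreducible representation of $Spin(6)$ of dimension less
than $16$. The graviton $\rep{20}'=Sym^2_0\rep6$ occurs only for $R=\rep6$.
\end{theorem}

\begin{proof}
By \eqref{edim}, a multiplet with fewer than $512$ states has a charge of
rank at most $16$, so Theorem \ref{tcone} applies to $\Phi$.

Suppose $P\neq0$. The \emph{support} of $\Phi$ is the smallest subspace whose
third exterior power contains $\Phi$. It contains all double contractions of
$\Phi$. The contractions with $z_1$ and $z_2$ are $\pm P\wedge z_2$ and
$\pm P\wedge z_1$, so the support contains $\Pi$. This excludes null blades
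and type $1$, whose supports contain no spacelike vector. In type $3$, the
non-null vector $z_1\in U$ would have nonzero components in both null planes.
Its contraction with $\be+\bff$ would be a bivector of rank $4$, whereas
$P\wedge z_2$ has rank $2$.

So $\Phi=n\wedge\omega$ has type $2$, with support $\R n\oplus U$. The vector
$n$ is orthogonal to the support, hence to $\Pi$, and so $n\in V$. Projecting
along $n$ is an isometry on $U$ and does not change $n\wedge\omega$. We may
therefore assume $U\supset\Pi$. Then $U=E\oplus\Pi$, with $E\subset V$ a
timelike plane. Since the middle component of $\Phi$ in \eqref{e364}
vanishes, $\omega=\alpha_1t_1t_2+\alpha_2J$ for an orthonormal basis
$t_1,t_2$ of $E$. The condition $\omega\in\Lambda_+$ gives
$\alpha_1=\pm\alpha_2$. Thus $P=\alpha_2n$, and \eqref{eorb} holds after
possibly exchanging $t_1$ and $t_2$.

Conversely, take a null vector $P\neq0$ and a timelike plane $E$ in
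$P^\perp/P\cong\R^{8,2}$. Each of the bivectors $\pm t_1t_2+J$ is elliptic in
one of the two halves of $\Lambda^2(E\oplus\Pi)$. By \eqref{esl2}, each of
the charges $P\wedge(\pm t_1t_2+J)$ is a sum of two conjugate null blades
with distinct planes. It is therefore semidefinite of rank $16$. The trace of
$H_\Phi$ is $64$ times the coefficient of $\tau$ in $\Phi$, so the two
charges have opposite traces. Exactly one of them is positive. The positive
charges \eqref{eorb} thus correspond bijectively to the pairs $(P,E)$.

The group $G$ is transitive on the nonzero null vectors. These form a simply
connected manifold $S^8\times S^2\times\R$, so the stabilizer of $P$ is the
connected group $Spin(8,2)\ltimes\R^{10}$. The group $Spin(8,2)$ is
transitive on the planes $E$, with stabilizer
$Spin(8)\cdot Spin(2)=(Spin(8)\times Spin(2))/\Z_2$. This gives the orbit and
the little group $L$.

The subgroup $\R^{10}$ acts on $S/\ker H_\Phi$ both unipotently and
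orthogonally, and hence trivially. By \eqref{etable}, $Spin(8)$ acts as
$\rep8_s+\rep8_s$. The generator $t_1t_2/2$ of $Spin(2)$ has square $-1/4$.
So the complexification of $S/\ker H_\Phi$ is
$(\rep8_s)_{1/2}+(\rep8_s)_{-1/2}$, and
$$\Delta=\bigoplus_{l=0}^8(\Lambda^l\rep8_s)_{l/2-2}.$$
This is a true representation of $L$, because the shift $-2$ is an integer.
The exterior powers for $l=0,\dots,4$ are $\rep1$, $\rep8_s$, $\rep{28}$,
$\rep{56}_s$ and $\rep{35}_v+\rep{35}_c$, which gives \eqref{eIIB}. Finally,
$\Delta\otimes R$ has fewer than $512$ states exactly when $R$ is a
character. The characters of $L$ are trivial on $Spin(8)$ and on $\R^{10}$,
so they are those of $SO(2)$. This proves (a).

With fewer than $256$ states, the rank is less than $16$, so $\Phi$ is a null
blade. By (a), $P=0$, and its plane $W$ lies in $V$. The null $3$-planes of
$V$ are the graphs of the isometric embeddings $\R^3\to\R^9$, and boosts
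rescale their blades. So the positive blades form one simply connected orbit.
Its little group $L$ is connected, with Lie algebra
$$(so(6)\oplus sl_3(\R))\ltimes(W\otimes\R^6\oplus\Lambda^2W).$$
A finite dimensional unitary representation kills $sl_3(\R)$ and the ideal it
generates, which contains the nilpotent part. In particular, the action on
$S/\ker H_\Phi\cong\C^4$ retracts $L$ onto $SU(4)=Spin(6)$. Hence the
possible $R$ are the irreducible representations of $Spin(6)$, and
$\Delta=\Lambda\C^4$. This gives \eqref{esmall}.

Since $\Delta$ is self-dual, $\rep{20}'$ occurs in $\Delta\otimes R$ exactly
when $R$ occurs in $\Delta\otimes\rep{20}'$. The irreducible summands of
$\rep4\otimes\rep{20}'$ and of its conjugate have dimensions $20$ and $60$,
and $\rep6\otimes\rep{20}'=\rep6+\rep{50}+\rep{64}$. The only summand of
dimension less than $16$ is $\rep6$.
\end{proof}

The case $R=\rep6$ of \eqref{esmall} is the multiplet of \cite{Kriz}. Its
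bosons are $\rep1+\rep6+\rep6+\rep{15}+\rep{20}'$. The potential $A_3$ was
accounted for in \cite{Kriz} by identifying $\Lambda^3\rep6$ with the
graviton. These two representations have the same dimension, but
$-1\in SO(6)$ acts on them with opposite signs. In fact
$\Lambda^3\rep6=\rep{10}+\overline{\rep{10}}$, which does not occur in the
multiplet.

The multiplet \eqref{eIIB} does contain all the expected fields. The value
$h=0$ is the only one for which the helicities lie between $-2$ and $2$. For
this value we have the light cone multiplet of type IIB supergravity, with
its usual $U(1)$ charges \cite{GS}. Here, however, $U(1)$ is part of the
$12$-dimensional Lorentz group. Write the transverse space as
$P^\perp/P=X\oplus E$. After complexification, the bosons are
$$
\begin{array}{lll}
Sym^2_0X\oplus Sym^2_0E=(\rep{35}_v)_0+\rep1_{\pm2}&\subset&Sym^2(X\oplus E),\\[1mm]
\Lambda^2X\otimes E=\rep{28}_{\pm1}&\subset&\Lambda^3(X\oplus E),\\[1mm]
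\Lambda^4_+X=(\rep{35}_c)_0&\subset&\Lambda^4(X\oplus E).
\end{array}
$$
They are polarizations of a metric, a potential $A_3$ and a potential $A_4$,
and they are mutually independent. The axion and dilaton are the deformations
of the conformal structure of $E$. No state changes the area of $E$, in
agreement with the picture of \cite{Vafa}.

Let us finally see how ten dimensions are recovered. Fix a timelike plane
$E\subset V$ with orthonormal basis $t_1,t_2$, and put $\omega=t_1t_2+J$. Its
orthogonal complement in $V$ is $E^\perp\cong\R^{9,1}$. The charges
$p\wedge\omega$ with $p\in E^\perp$ give the embedding of the IIB algebra
found in \cite{Bars,RSS}, in which $32$ supercharges act as zero. Unitarity
shows that this sector is closed.

\begin{proposition}\label{psector}
If positive charges $\Phi_1,\dots,\Phi_m$ of \eqref{ealg} have sum
$p\wedge\omega$ with $p\in E^\perp$, then each $\Phi_i$ equals
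$p_i\wedge\omega$, with $p_i\in E^\perp$ not spacelike.
\end{proposition}

\begin{proof}
Take $U=E\oplus\Pi$, with $\omega\in\Lambda_+$. By \eqref{eim},
$\Phi_iS\subset p\omega S$, so $\Lambda_-\Phi_i$ kills $S$. Its elements have
degree at most $5$, so they vanish by \eqref{efaith}. Hence
$\gamma\Phi_i=\Phi_i$. Expand $\Phi_i$ in monomials of $E^\perp$. The
coefficients are homogeneous forms on $U$ fixed by multiplication by
$\gamma$, so they lie in $\Lambda_+$. They have no component in
$E\otimes\Pi$, so they are multiples of $\omega$. A spacelike $p_i$ could be
rotated to $-p_i$, contradicting positivity.
\end{proof}

Thus, in any process which conserves $P$ and $Z$, incoming particles with a
common plane $E$ and momenta in $E^\perp$ produce only states with charges of
the same form. This holds whatever other multiplets the theory contains. An
observer made of such particles sees momenta of signature $(9,1)$ and type
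IIB supersymmetry.

\section{Concluding remarks}
\label{send}

The form of the algebra \eqref{ealg} matters in Theorem \ref{tmain}. Without
$Z$, Proposition \ref{pnahm} makes the supercharges vanish. If the $2$-forms
in \eqref{e364} are allowed, Theorem \ref{tcone} still lists all charges of
rank at most $16$. In that case, however, a null blade whose plane projects
onto $\Pi$ has $P\neq0$ and rank $8$. If a $5$-form is allowed, every
Hermitian form on $S$ is a charge, and one gets states analogous to the
preons of \cite{BAIL}. The algebra \eqref{ealg} is the most general one with
$\{Q,Q\}=0$ whose charges have degree at most the number of times.

As in \cite{Kriz}, states are counted at fixed values of all the charges. At
fixed $P$ alone, the plane $E$ still ranges over a $16$-dimensional
symmetric space, so the representation is not that of a finite collection of
ordinary $12$-dimensional fields. We have not shown that it admits
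$G$-invariant interactions. By Proposition \ref{psector}, these would have
ten-dimensional kinematics for particles with a common plane $E$. The open
question is how particles with different planes could interact.

\end{document}
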